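\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\Cl}{\mathcal C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\hf}{\tfrac12}
\newcommand{\qm}[1]{\langle #1\rangle_-}
\newcommand{\qp}[1]{\langle #1\rangle_+}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Fake}{Fake}
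\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Spin generic degrees and a Fourier transform]
{Spin generic degrees and a Fourier transform for classical Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin generic degrees are defined and computed for the Weyl groups of
types $B$ and $D$. The spin Hecke algebras of these types carry a
canonical Markov trace, whose weights are given by a product formula.
Unlike in type $A$, the spin generic degrees differ from the spin fake
degrees. We show that the two are related by Lusztig's Fourier
matrices, acting on new families of symbols which include cuspidal
members. We also prove that a Hecke-Clifford algebra which is
projective over the equal parameter Iwahori-Hecke algebra exists only
in type $A$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

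An irreducible character of a Weyl group $W$ has a generic degree,
which comes from the Hecke algebra, and a fake degree, which comes
from the coinvariant algebra. The two agree for symmetric groups. In
the other types they do not, and the way in which they differ is
central to Lusztig's classification of unipotent characters
\cite{Lu1, Lu2}. In types $B$ and $D$ the characters are labeled by
symbols, and the symbols fall into families. Each family is completed
by symbols which label no character of $W$. A Fourier matrix on the
completed family then carries fake degrees to generic degrees.

For spin representations, the first step of this theory was taken by
Wan and Wang \cite{WW}. They constructed a trace form on the
Hecke-Clifford algebra of Olshanski \cite{Ol} and on the spin Hecke
algebra of Wang \cite{W}, and proved that the resulting spin generic
degrees of $S_n$ equal the spin fake degrees. Baltera and Wang
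\cite{BW} then computed the spin fake degrees in types $B$ and $D$.
They left open the quantum side, that is, the spin Hecke algebras and
their generic degrees beyond type $A$.

\subsection{}

This paper settles the problem for all classical Weyl groups. We find
the canonical trace form on the spin Hecke algebras of types $B$ and
$D$ and compute its generic degrees. Our main result
(Theorem~\ref{th:Fourier}) is that Lusztig's picture has a spin
counterpart, with symbols, families, cuspidal degrees and Fourier
matrices. We also show that Olshanski's algebra has no analogue over
the equal parameter Iwahori-Hecke algebra of any other type
(Theorem~\ref{th:nogo}). This is why we work with spin Hecke algebras
throughout.

\subsection{}

We now explain the results more precisely. The spin Hecke algebra
$\HH_n(k)$ of type $B_n$ has odd generators $R_0,\dots,R_{n-1}$ and
depends on a variable $v$ and an integer $k$. The case $k=1$ plays the
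role of equal parameters, and the algebra of type $D_n$ is a
subalgebra of $\HH_n(0)$. There is exactly one compatible system of
trace functions $\gimel$ on the algebras $\HH_n(k)$ with
\[
\gimel(1)=1,\qquad \gimel(hR_{n-1})=0\quad (h\in\HH_{n-1}(k)).
\]
It takes Laurent polynomial values and extends the form of Wan and
Wang. Its weights are computed in Theorem~\ref{th:trace}, and they give
the spin generic degrees (Theorem~\ref{th:generic}).

The symbols which occur are pairs $(I,J)$ of finite sets of positive
half-integers. They are essentially the Frobenius coordinates of a
single partition, whereas Lusztig's symbols encode pairs of
partitions. A family $\FF$ consists of symbols with the same entries.
To each $\La\in\FF$ we attach an explicit product $\Deg(\La)$. If $\La$
labels a spin character, then $\Deg(\La)$ is its generic degree, and we
write $\Fake(\La)$ for its fake degree. Otherwise we put
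$\Fake(\La)=0$. Theorem~\ref{th:Fourier} states that
\[
\Deg(\La)=|\FF|^{-1/2}\sum_{\La'\in\FF}(-1)^{(\La,\La')}\Fake(\La').
\]
The additional symbols form Harish-Chandra series governed by the
algebras $\HH_m(k)$ with $|k|>1$ (Corollary~\ref{cor:HC}). The Fourier
matrices are invisible in small rank: all spin generic and fake degrees
agree for $B_n$ exactly when $n\le3$, and for $D_n$ exactly when
$n\le7$ (Corollary~\ref{cor:equal}).

We do not claim the algebras themselves as new. After rescaling the
generators, they belong to the flat families of Etingof and Rains
\cite{ER}. Also, $\HH_n(k)$ is a level two quotient of the spin affine
Hecke algebra of \cite{W}, and so is a form of a cyclotomic
Hecke-Clifford algebra \cite{BK}. Our modules are seminormal forms in
the manner of Jones and Nazarov \cite{JN} and Shi and Wan \cite{SW}. We
construct them directly, since we need the matrix entries. Li and Shi
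\cite{LS} computed Schur elements of cyclotomic Hecke-Clifford algebras
with respect to a different, supersymmetrizing form; see also
\cite{Sh}. Our weights are built from Kerov's transition probabilities
\cite{Ke}, with contents replaced by quantum integers. The last step of
the proof of Theorem~\ref{th:Fourier} is a Vandermonde identity of the
kind that underlies the ordinary theory \cite{Lu2, Mal}.

The exceptional types are covered by Theorem~\ref{th:nogo}, but we do
not determine their spin generic degrees.

\subsection{}

The algebras and their simple modules are constructed in
Section~\ref{sec:alg}, and the trace form in Section~\ref{sec:trace}.
Section~\ref{sec:deg} expresses both kinds of degrees through symbols.
Section~\ref{sec:Fourier} contains the main theorem and its
consequences. Section~\ref{sec:nogo}, on Hecke-Clifford algebras, can
be read independently.

\section{Spin Hecke algebras of types $B$ and $D$}\label{sec:alg}

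This section introduces the algebras and describes them over a
splitting field.

\subsection{Conventions}

Let ${\bf A}=\Z[\hf][v,v^{-1}]$ and let $\K$ be an algebraic closure of
$\C(v)$. Modules are $\Z_2$-graded and are taken up to parity shift. A
simple module $U$ has character $\chi_U$, the ordinary trace on $U$. We
put $\delta(U)=0$ or $1$ according as $U$ is of type $\texttt M$ or
$\texttt Q$. A \emph{trace function} is a linear form which vanishes on
odd elements and on ordinary commutators. The characters of the simple
modules of a split semisimple superalgebra form a basis of its trace
functions (see \cite[\S5.1]{WW}).

For $j\in\Z$ set
\[
[j]=\frac{v^j-v^{-j}}{v-v^{-1}},\qquad a=[2],\qquad \kappa=a-2,\qquad
g(x)=1+\kappa x^2 .
\]
We have
\begin{equation}\label{eq:quad}
(x-[j+1])(x-[j-1])=x^2+[j]^2-a[j]x-1 .
\end{equation}
In particular $g([j])=-([j]-[j+1])([j]-[j-1])$, which is nonzero.

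\subsection{The algebra $\HH_n$}

Fix $k\in\Z$ and put $b=[k]$. Let $\HH_n=\HH_n(k)$ be the
$\bf A$-superalgebra with odd generators $R_0,\dots,R_{n-1}$ and
relations
\begin{gather}
R_0^2=g(b),\qquad R_i^2=a\quad(i\ge1),\qquad
R_iR_j=-R_jR_i\quad(|i-j|>1),\label{eq:r1}\\
R_iR_{i+1}R_i-R_{i+1}R_iR_{i+1}=\kappa(R_i-R_{i+1})\quad(i\ge1),
\label{eq:r2}\\
(R_0R_1)^2+(R_1R_0)^2=2\kappa\big(b(R_0R_1+R_1R_0)-g(b)\big).
\label{eq:r3}
\end{gather}
The elements $\sqrt{-v}\,R_i$, $i\ge1$, satisfy the relations of the
spin Hecke algebra of type $A$ in \cite[\S6.1]{WW}. At $v=1$, the
elements $R_0$ and $R_i/\sqrt2$ satisfy the defining relations of the
spin group algebra $\C W^-$ of $W=W(B_n)$ in \cite{BW}.

Choose a reduced word for each $w\in W$, and let $R_w$ be the
corresponding product of generators. The squares of the generators are
scalars, and the braid relations hold up to signs and shorter words. By
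Tits' solution of the word problem, every word of length $l$ is
therefore an $\bf A$-linear combination of the $R_w$ with
$\ell(w)\le l$.

Define even elements $X_i$ and odd elements $E_i$ by $X_1=b$,
$E_1=R_0$, and
\begin{equation}\label{eq:JM}
\begin{aligned}
X_{i+1}&=\hf\,(R_iX_iR_i-R_iE_i-E_iR_i+\kappa X_i),\\
E_{i+1}&=E_i+X_{i+1}R_i-R_iX_i .
\end{aligned}
\end{equation}

\subsection{Seminormal modules}

For a cell $p$ of a Young diagram, let $c(p)$ be its content and put
$x_p=[k+c(p)]$. For a partition $\la$ of $n$, let $\Cl_\la$ be the
Clifford superalgebra over $\K$ with anticommuting odd generators $e_p$
($p\in\la$) such that $e_p^2=g(x_p)$. For cells of different contents,
put
\[
B_{pq}=B_{qp}=\frac{e_p-e_q}{x_p-x_q}.
\]
Then
\[
a-B_{pq}^2=\frac{2(x_p^2+x_q^2-ax_px_q-1)}{(x_p-x_q)^2}.
\]
By \eqref{eq:quad}, this scalar vanishes exactly when
$c(p)-c(q)=\pm1$. Fix a square root $\psi_{pq}=\psi_{qp}$ of it.

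\begin{lemma}\label{lem:YB}
If $p,q,r$ have distinct contents, then
$B_{pq}B_{qr}+B_{qr}B_{rp}+B_{rp}B_{pq}=\kappa$.
\end{lemma}

\begin{proof}
We have $(e_p-e_q)(e_q-e_r)=(e_pe_q+e_qe_r+e_re_p)-g(x_q)$, and the
expression in parentheses is cyclically symmetric. Its total
coefficient in the sum is zero, because the three differences
$x_p-x_q$, $x_q-x_r$, $x_r-x_p$ add up to zero. What remains is the
second divided difference of $g$ at $x_p,x_q,x_r$, which is $\kappa$.
\end{proof}

We recall some facts on standard tableaux. A standard tableau $T$ is
determined by its sequence of contents. The entries $i,i+1,i+2$ have
distinct contents. The tableau $s_iT$ is standard unless the contents
of $i$ and $i+1$ differ by $1$. Any two standard tableaux of the same
shape are joined by a chain of such exchanges.

Let $t_1,\dots,t_{n-1}$ be the odd generators of the spin symmetric
group algebra. Thus $t_i^2=1$, $t_it_{i+1}t_i=t_{i+1}t_it_{i+1}$, and
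$t_it_j=-t_jt_i$ for $|i-j|>1$. Fix a standard tableau $T_0$ of shape
$\la$. For each standard $T=wT_0$, choose a monomial $t_T$ lifting $w$.
Let $N_\la$ be the span of the $t_T$, and let
$M_\la=\Cl_\la\otimes N_\la$. If $i$ and $i+1$ occupy the cells $p$ and
$q$ of $T$, define
\begin{align*}
\bar X_i(\xi\otimes t_T)&=x_p\,\xi\otimes t_T,&
\bar E_i(\xi\otimes t_T)&=e_p\xi\otimes t_T,\\
B_i(\xi\otimes t_T)&=B_{pq}\xi\otimes t_T,&
\varphi_i(\xi\otimes t_T)&=(-1)^{|\xi|}\psi_{pq}\,\xi\otimes t_it_T .
\end{align*}
The last formula makes sense since $\psi_{pq}=0$ when $s_iT$ is not
standard.

\begin{proposition}\label{prop:module}
The assignment $R_0\mapsto\bar E_1$, $R_i\mapsto\varphi_i+B_i$ defines
an action of $\HH_n$ on $M_\la$. The elements $X_i$ and $E_i$ act as
$\bar X_i$ and $\bar E_i$.
\end{proposition}

\begin{proof}
We have $\varphi_i^2=a-B_i^2$ and $\varphi_iB_i=-B_i\varphi_i$. For
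$|i-j|>1$, each of $\varphi_i,B_i$ anticommutes with each of
$\varphi_j,B_j$. Also $\bar E_1$ anticommutes with $\varphi_j$ and
$B_j$ for $j\ge2$. This gives \eqref{eq:r1}.

For \eqref{eq:r2}, write $\varphi=\varphi_i$, $\varphi'=\varphi_{i+1}$,
$B=B_i$, $B'=B_{i+1}$. Let $B''$ be the analogous operator for the
cells of $i$ and $i+2$. Then $\varphi B'=-B''\varphi$ and
$\varphi B''=-B'\varphi$, and likewise with $(\varphi,B)$ and
$(\varphi',B')$ interchanged. Moreover
$\varphi\varphi'\varphi=\varphi'\varphi\varphi'$, as both sides involve
the same three factors $\psi$. Expanding, we find
\begin{align*}
R_iR_{i+1}R_i={}&\varphi\varphi'\varphi+B\varphi'\varphi+B'\varphi\varphi'
+(B''B+BB')\varphi-BB''\varphi'\\
&+BB'B-B''(a-B^2).
\end{align*}
Put $\Sigma=BB'+B'B''+B''B$ and $\Sigma'=B'B+BB''+B''B'$. Subtracting
the symmetric expression gives
\[
R_iR_{i+1}R_i-R_{i+1}R_iR_{i+1}
=\Sigma\varphi-\Sigma'\varphi'+\Sigma B-B'\Sigma .
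\]
Since $\Sigma=\Sigma'=\kappa$ by Lemma~\ref{lem:YB}, this is
\eqref{eq:r2}.

Given \eqref{eq:r1}, relation \eqref{eq:r3} says that $Z=R_0R_1+R_1R_0$
satisfies $Z^2=2\kappa bZ+4g(b)$. As $\varphi_1=0$, the operator $Z$ is
diagonal, with eigenvalues
\[
\frac{2g(b)}{b-[k\pm1]}=-2(b-[k\mp1]).
\]
These two numbers have sum $2\kappa b$ and product $-4g(b)$, as
required.

Finally, $\varphi_i\bar X_i=\bar X_{i+1}\varphi_i$ and
$\varphi_i\bar E_i=-\bar E_{i+1}\varphi_i$. It follows that
\begin{equation}\label{eq:affine}
R_i\bar X_i-\bar X_{i+1}R_i=\bar E_i-\bar E_{i+1},\qquad
R_i\bar E_i+\bar E_{i+1}R_i=\kappa(\bar X_i+\bar X_{i+1}).
\end{equation}
Multiply the first equation on the right by $R_i$, and use the second
to eliminate $\bar E_{i+1}R_i$. This shows that the operators
$\bar X_i,\bar E_i$ obey the recursion \eqref{eq:JM}.
\end{proof}

Up to rescaling, \eqref{eq:affine} are the cross relations of the spin
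affine Hecke algebra in \cite{W}.

\begin{theorem}\label{th:structure}
The elements $R_w$ form an $\bf A$-basis of $\HH_n$, and the modules
$M_\la$ give an isomorphism
\[
\K\otimes\HH_n\cong\bigoplus_{\la\vdash n}\Cl_\la\otimes\End(N_\la).
\]
\end{theorem}

\begin{proof}
The joint eigenvalues of the $X_i$ separate all standard tableaux with
$n$ cells. Hence the image contains the projection $F_T$ onto
$\Cl_\la\otimes t_T$ for every $T$. It then contains the elements
$E_iF_T$, which generate $\Cl_\la F_T$. It also contains
$\varphi_iF_T=R_iF_T-B_iF_T$, and these yield all matrix units. So the
map is onto. The target has dimension $2^nn!$, which is the number of
the spanning elements $R_w$.
\end{proof}

In particular $\HH_{n-1}\subset\HH_n$. Let $U^\la$ be the simple module
of the summand $\la$. It has dimension $2^{\lceil n/2\rceil}\dim N_\la$,
and $\delta(U^\la)\equiv n\bmod 2$. For $h\in\K\otimes\HH_n$ we can
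write uniquely $F_ThF_T=h_TF_T$, where $h_T$ is a linear combination of
monomials $E_{i_1}\cdots E_{i_r}$ with $i_1<\dots<i_r$. Let $\ct$
denote the constant term in the Clifford algebra $\Cl_\la F_T$. Then
the normalized character is
\begin{equation}\label{eq:theta}
\theta_\la(h):=2^{-\lceil n/2\rceil}\chi_{U^\la}(h)
=\sum_{T\text{ of shape }\la}\ct(h_T).
\end{equation}

\subsection{The specialization $v=1$}\label{ss:v1}

The whole construction specializes at $v=1$. Let $\mathcal B$ be the
simple module of the Clifford algebra on anticommuting
$e_1,\dots,e_n$ with $e_i^2=1$. Letting $R_0$ and $R_i$ act as $e_1$
and $e_{i+1}-e_i$ makes it the basic spin module of $\C W^-$. Let
$S^\la$ be the Specht module, pulled back along $W\to S_n$. On
$\mathcal B\otimes S^\la$ we have $R_i=(e_{i+1}-e_i)\otimes s_i$, and
\eqref{eq:JM} gives $E_i=e_i$ and $X_{i+1}=s_iX_is_i+s_i$. Thus the
$X_i-k$ are the usual Jucys-Murphy elements, and $U^\la$ specializes to
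$\mathcal B\otimes S^\la$.

\subsection{The algebra $\DD_n$}\label{ss:D}

Let $k=0$ and $n\ge2$. Then $R_0^2=1$, and there is an automorphism
$\sigma$ of $\HH_n(0)$ which negates $R_0$ and fixes the other
generators. Let $\DD_n$ be its fixed subalgebra. It has the basis $R_w$,
$w\in W(D_n)$, and it is generated by $R_{1'}=-R_0R_1R_0$ and
$R_1,\dots,R_{n-1}$. Both $R_1,R_2,\dots$ and $R_{1'},R_2,\dots$
satisfy the type $A$ relations in \eqref{eq:r1} and \eqref{eq:r2}, and
\[
R_1R_{1'}+R_{1'}R_1=2\kappa .
\]
These are defining relations, since they already force a spanning set
indexed by $W(D_n)$. At $v=1$ we obtain the spin group algebra of
$W(D_n)$.

By \eqref{eq:JM} we have $\sigma(X_i)=-X_i$. Hence $\sigma$ interchanges
the summands indexed by $\la$ and by the conjugate partition $\la'$,
and $\theta_\la=\theta_{\la'}$ on $\DD_n$. So every simple
$\K\otimes\DD_n$-module belongs to one unordered pair $\{\la,\la'\}$.
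If $\la\ne\la'$, then $\K\otimes\DD_n$ maps onto the summand $\la$, and
the only such module is the restriction of $U^\la$. If $\la=\la'$, the
modules are the constituents of this restriction. By Tits' deformation
theorem, the simple modules, their types and their multiplicities match
those at $v=1$.

\section{The trace form $\gimel$}\label{sec:trace}

In this section we show that the tower $\HH_1\subset\HH_2\subset\cdots$
has a unique Markov trace, and we compute its weights.

\subsection{Symbols}

A \emph{symbol} is a pair $\La=(I,J)$ of finite subsets of
$\{\frac12,\frac32,\frac52,\dots\}$. Its \emph{entries} are the
$|\La|=|I|+|J|$ elements of the multiset $I\sqcup J$. Its \emph{defect}
is $|I|-|J|$, and its \emph{rank} is the integer part of the sum of the
entries.

For a partition $\la$, put $\MM=\{\la_i-i+k+\frac12\mid i\ge1\}$ and
\[
\La(\la,k)=\big(\{m>0\mid m\in\MM\},\ \{m>0\mid -m\notin\MM\}\big),
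\]
where $m$ runs over half-integers. This is a bijection from partitions
to symbols of defect $k$, and $\La(\la,k)$ has rank $|\la|+\fl{k^2/2}$.
Adding a cell $r$ to $\la$ replaces $j-\frac12$ by $j+\frac12$ in
$\MM$, where $j=k+c(r)$. For $k=0$, conjugating $\la$ interchanges $I$
and $J$.

Set
\[
\langle t\rangle_\pm=v^{t/2}\pm v^{-t/2},\qquad Y_m=v^m+v^{-m},\qquad
\rho(m)=\prod_{c\in\Z,\ 1\le c<m}\frac{\qp{2c-1}}{\qm{2c}} .
\]
Write $\Delta(Y_I)=\prod(Y_m-Y_{m'})$, the product over $m>m'$ in $I$,
and define $\Delta(Y_I^2)$ in the same way. For a symbol of rank $n$,
let
\begin{align}
\Theta(\La)&=\qm1^{\,n}\prod_m\rho(m)\prod_{\{m,m'\}}\qm{2m+2m'}^{-1},
\notag\\
\omega(\La)&=2^{-\fl{|\La|/2}}\,\Theta(\La)\,\Delta(Y_I)\,\Delta(Y_J)
\prod_{m\in I,\ m'\in J}(Y_m+Y_{m'}).\label{eq:omega}
\end{align}
The products in $\Theta$ run over the entries and over the unordered
pairs of entries, counted with multiplicity. Note that
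$\omega(I,J)=\omega(J,I)$, and that $\omega(\La(\emptyset,k))=1$ for
$k=0,1$.

For a partition $\nu$, define
\[
G_\nu(z)=\frac{\prod_{q\text{ removable}}(z-x_q)}
{\prod_{r\text{ addable}}(z-x_r)} .
\]
Its zeros and poles are distinct, and there is one more pole than there
are zeros.

\begin{lemma}\label{lem:residue}
For an addable cell $r$ of $\nu$, the residue of $G_\nu$ at $x_r$ equals
\[
\omega(\La(\nu+r,k))\big/\omega(\La(\nu,k)).
\]
\end{lemma}

\begin{proof}
Let $\La(\nu,k)=(I,J)$ have rank $n$. Place a charge $\epsilon_y=1$ at
each $y\in I$ and a charge $\epsilon_y=-1$ at each $y\in-J$. Put
\[
\gamma_y(z)=\frac{z-[y-\frac12]}{z-[y+\frac12]},\qquad
\Gamma(y,y')=\frac{\qm{|y-y'|}}{\qp{y+y'}} .
\]
The order of $G_\nu$ at $[j]$ is
$1_{\MM}(j+\frac12)-1_{\MM}(j-\frac12)$. Hence
\[
G_\nu(z)=z^{-1}\prod_y\gamma_y(z)^{\epsilon_y}.
\]
Since $Y_m\pm Y_{m'}=\langle m-m'\rangle_\pm\langle m+m'\rangle_\pm$, we
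also have
\[
\omega(I,J)=2^{-\fl{|\La|/2}}\qm1^{\,n}\prod_y\rho(|y|)
\prod_{\{y,y'\}}\Gamma(y,y')^{\epsilon_y\epsilon_{y'}} .
\]
The identity $[i]-[j]=\qm{i-j}\qp{i+j}/\qm2$ gives
\begin{equation}\label{eq:move}
\Gamma(j+\hf,y)\big/\Gamma(j-\hf,y)=\gamma_y([j])
\qquad (y\ne j\pm\hf).
\end{equation}

Let $j=k+c(r)$. Adding $r$ raises the charge at $j+\frac12$ by one and
lowers the charge at $j-\frac12$ by one. By \eqref{eq:move}, each of the
other charges contributes the same factor $\gamma_y([j])^{\epsilon_y}$
to the residue and to the quotient of the $\omega$'s. It remains to
compare the other factors.

If $j\ne0$, one charge moves from distance $|j|-\frac12$ to distance
$|j|+\frac12$ from the origin. The remaining factor of the residue is
\[
\frac{[\,|j|\,]-[\,|j|-1]}{[\,|j|\,]}
=\qm1\,\frac{\rho(|j|+\frac12)}{\rho(|j|-\frac12)},
\]
and this is the remaining factor of the quotient. If $j=0$, two
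opposite charges are created at $\pm\frac12$. The remaining factor of
the residue is $1$, and that of the quotient is
$\frac12\qm1\,\Gamma(\frac12,-\frac12)^{-1}=1$.
\end{proof}

\subsection{The Markov trace}

A \emph{Markov trace} is a system of trace functions $\tau$ on the
algebras $\K\otimes\HH_n$, $n\ge1$, compatible with restriction, such
that $\tau(1)=1$ and $\tau(hR_{n-1})=0$ for all $n\ge2$ and
$h\in\HH_{n-1}$.

\begin{theorem}\label{th:trace}
For each $k$ there is a unique Markov trace $\gimel$. On $\HH_n(k)$ it
is given by
\[
\gimel=\sum_{\la\vdash n}w_\la\,\theta_\la,\qquad
w_\la=\frac{\omega(\La(\la,k))}{\omega(\La(\emptyset,k))}.
\]
It is a symmetrizing form over $\K$, and $\gimel(\HH_n)\subseteq\bf A$.
\end{theorem}

\begin{proof}
Consider a system of trace functions $\tau_n=\sum_\la w_\la\theta_\la$
with unknown coefficients. For a tableau $T$ with $n$ cells, let $T^-$
be obtained by deleting $n$. The $F_T$ are the joint spectral
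projections of the $X_i$, so $F_{T'}=\sum_{T^-=T'}F_T$.

Let $h\in\K\otimes\HH_{n-1}$. It commutes with $X_n$, by
Proposition~\ref{prop:module} and Theorem~\ref{th:structure}. As
$\varphi_{n-1}$ changes the eigenvalue of $X_n$, we get
\[
F_ThF_T=h_{T^-}F_T,\qquad F_ThR_{n-1}F_T=h_{T^-}B_{n-1}F_T .
\]
Here $h_{T^-}$ does not involve $E_n$. Therefore \eqref{eq:theta} gives
\begin{align*}
\tau_n(h)&=\sum_{T'}\ct(h_{T'})\sum_r w_{\nu+r},\\
\tau_n(hR_{n-1})&=\sum_{T'}\ct(h_{T'}E_{n-1})
\sum_r\frac{w_{\nu+r}}{x_q-x_r}.
\end{align*}
In these sums $T'$ has $n-1$ cells, $\nu$ is its shape, $q$ is the cell
of $n-1$, and $r$ runs over the addable cells of $\nu$.

We may take $h=F_{T'}$ or $h=E_{n-1}F_{T'}$, and $g(x_q)\ne0$. Hence the
system is a Markov trace if and only if $w_{(1)}=1$ and, for every
nonempty $\nu$,
\[
\sum_r w_{\nu+r}=w_\nu,\qquad
\sum_r\frac{w_{\nu+r}}{x_q-x_r}=0\quad\text{for all removable }q .
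\]
These equations say precisely that
$\sum_r w_{\nu+r}/(z-x_r)=w_\nu G_\nu(z)$. They determine the $w_\la$
recursively, and by Lemma~\ref{lem:residue} the stated values solve
them. All the $w_\la$ are nonzero, so $\gimel$ is symmetrizing.

It remains to prove integrality. From \eqref{eq:JM},
\[
E_{i+1}=-\hf R_iE_iR_i+\tfrac\kappa2(R_iX_i+X_iR_i-E_i).
\]
By induction, $X_i$ is a combination of words of length at most $2i-2$,
and $E_n$ equals $(-\frac12)^{n-1}R_{n-1}\cdots R_1R_0R_1\cdots R_{n-1}$
plus shorter words. The minimal coset representatives for
$W(B_{n-1})\backslash W(B_n)$ are $1$, the element
$s_{n-1}\cdots s_0\cdots s_{n-1}$, and shorter elements of the form
$s_{n-1}w$ with $w\in W(B_{n-1})$. It follows that
\[
\HH_n=\HH_{n-1}+\HH_{n-1}R_{n-1}\HH_{n-1}+\HH_{n-1}E_n .
\]
The form $\gimel$ vanishes on the second summand by the Markov
property, and on the third by \eqref{eq:theta}. Induction on $n$
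completes the proof.
\end{proof}

\begin{remark}
The form $\gimel$ vanishes on $R_{i_1}\cdots R_{i_r}$ whenever
$1\le i_1<\dots<i_r$ and $r\ge1$. By \cite[Theorem~6.10]{WW}, it
therefore restricts to the form $\gimel^-$ of Wan and Wang on the spin
Hecke algebra of type $A$.
\end{remark}

Define Markov traces on the tower $\DD_2\subset\DD_3\subset\cdots$ in
the same way, with the condition $\tau(hR_{n-1})=0$ for
$h\in\DD_{n-1}$ and $n\ge3$.

\begin{corollary}
The restriction of $\gimel$ is the only Markov trace on the algebras
$\DD_n$ which is invariant under the diagram automorphism
$R_1\leftrightarrow R_{1'}$.
\end{corollary}

\begin{proof}
The diagram automorphism is conjugation by $R_0$ followed by the parity
automorphism. So the restriction of $\gimel$ is invariant. Conversely,
extend an invariant Markov trace by zero on $\DD_nR_0$. The result is a
Markov trace on the algebras $\HH_n(0)$, and Theorem~\ref{th:trace}
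applies.
\end{proof}

\section{Spin generic degrees and spin fake degrees}\label{sec:deg}

From now until the end of Section~\ref{sec:Fourier}, $W$ is of type
$B_n$ or $D_n$, and its spin Hecke algebra is $\HH_n(1)$ or $\DD_n$
respectively. Let $P_W=\sum_{w\in W}v^{\ell(w)}$.

\subsection{Spin generic degrees}

As in \cite[\S5]{WW}, the Schur elements $c^U$ and the \emph{spin
generic degrees} $D^U$ of the simple modules are defined by
\[
\gimel=\sum_U\frac{\chi_U}{2^{\delta(U)}c^U},\qquad
D^U=\frac{P_W}{c^U}.
\]
Theorem~\ref{th:trace} and \S\ref{ss:D} give the following formulas.

\begin{theorem}\label{th:generic}
In type $B_n$,
\[
D^{U^\la}=2^{-\fl{n/2}}P_W\,\omega(\La(\la,1)).
\]
In type $D_n$, for $\la\ne\la'$,
\[
D^{U^\la}=2^{1-\fl{n/2}}P_W\,\omega(\La(\la,0)).
\]
\end{theorem}

The remaining modules of type $D_n$, those with $\la=\la'$, are treated
in Theorem~\ref{th:Fourier}.

\subsection{Spin fake degrees}

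Let $V=\C^n$ and let $(S^*V)_W$ be the coinvariant algebra. The
\emph{spin fake degree} of a simple $\C W^-$-module $U$ is
\[
d^U=\frac1{\dim\mathcal B}\sum_jv^j
\dim\Hom_{\C W^-}\big(U,\mathcal B\otimes(S^jV)_W\big).
\]
This is the polynomial of \cite{BW}, normalized so that
$d^U(1)=\dim U$. It lies in $\Z[\frac12][v]$. The graded character of
$\mathcal B\otimes S^*V$, multiplied by $(1-v)^n/\dim\mathcal B$, is
\[
\gimel^{\rm f}=\sum_U\frac{d^U}{2^{\delta(U)}P_W}\,\chi_U .
\]
So the fake degrees come from $\gimel^{\rm f}$ in the same way as the
generic degrees come from $\gimel$. The function $\gimel^{\rm f}$ for
$D_n$ is the restriction of the one for $B_n$.

In type $B_n$, write $\gimel^{\rm f}=\sum_\la u_\la\theta_\la$, with
$\theta_\la$ taken at $v=1$. By \S\ref{ss:v1}, $u_\la/(1-v)^n$ is the
graded multiplicity of $\mathcal B\otimes S^\la$ in
$\mathcal B\otimes S^*V$. This multiplicity was found in \cite{BW}. It
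equals the graded multiplicity of $S^\la$ in
$\bigwedge V\otimes S^*V$, which is the super Schur function
\[
s_\la(1,v^2,v^4,\dots\,|\,v,v^3,\dots)
=v^{2n(\la)}\prod_{p\in\la}\frac{1+v^{2c(p)+1}}{1-v^{2h(p)}};
\]
see also \cite[I.3, Example~3]{Mac}. Here $h(p)$ is the hook length and
$n(\la)=\sum(i-1)\la_i$. Using $\sum c(p)=n(\la')-n(\la)$ and
$\sum h(p)=n(\la)+n(\la')+n$, we obtain
\begin{equation}\label{eq:u}
u_\la=\qm1^{\,n}\prod_{p\in\la}\frac{\qp{2c(p)+1}}{\qm{2h(p)}} .
\end{equation}

For a symbol $\La=(I,J)$, define
\begin{equation}\label{eq:eta}
\eta(\La)=\Theta(\La)\,\Delta(Y_I^2)\,\Delta(Y_J^2)\prod_{m\in J}Y_m .
\end{equation}

\begin{lemma}\label{lem:fake}
We have $u_\la=\eta(\La(\la,1))=\eta(\La(\la',0))$.
\end{lemma}

\begin{proof}
Let $k\in\{0,1\}$ and $(I,J)=\La(\la,k)$. The hook lengths of $\la$ are
the differences $y-y'>0$ of half-integers with $y\in\MM$ and
$y'\notin\MM$. Sort them by the signs of $y$ and $y'$. They consist of
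\begin{itemize}
\item the sums $m+m'$ with $m\in I$ and $m'\in J$;
\item for each $m\in I$, the integers $1\le c<m$ other than the
differences $m-m'$ with $m'\in I$;
\item the corresponding integers for each $m\in J$.
\end{itemize}
Since $Y_m^2-Y_{m'}^2=\qm{2m-2m'}\qm{2m+2m'}$, this gives
\[
\prod_p\qm{2h(p)}^{-1}=\Delta(Y_I^2)\Delta(Y_J^2)
\prod_{\{m,m'\}}\qm{2m+2m'}^{-1}\prod_m\prod_{1\le c<m}\qm{2c}^{-1}.
\]
We also have
\[
\prod_p\qp{2k+2c(p)-1}
=\prod_{m\in J}Y_m\cdot\prod_m\prod_{1\le c<m}\qp{2c-1}.
\]
Indeed, both sides are $1$ for $\la=\emptyset$. Adding a cell with
$k+c(p)=j$ multiplies the right side by $\qp{2j-1}$ in each of the cases
$j>0$, $j=0$ and $j<0$. Multiplying the two formulas and comparing with
\eqref{eq:u}, we get $\eta(\La(\la,1))=u_\la$ and
$\eta(\La(\la,0))=u_{\la'}$.
\end{proof}

\begin{remark}
For general $k$ we have $w_{(2)}=\qp{2k+1}/(\qp1\qp{2k})$, and this
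equals $u_{(2)}$ only for $k=1$. Thus $k=1$ is singled out by asking
that the basic spin module have the same generic and fake degree, as
the trivial character does in the ordinary theory.
\end{remark}

\section{The Fourier transform}\label{sec:Fourier}

In this section we compare \eqref{eq:omega} with \eqref{eq:eta} and
prove the main theorem.

\subsection{Families}

In type $B_n$, let $\mathcal U$ be the set of symbols of rank $n$ and
defect $\equiv1\bmod4$. In type $D_n$, let $\mathcal U$ be the set of
symbols of rank $n$ and defect $\equiv0\bmod4$ with $I\ne J$, where
$(I,J)$ is identified with $(J,I)$. For $\La\in\mathcal U$, put
\[
\Deg(\La)=\begin{cases}
2^{-\fl{n/2}}P_W\,\omega(\La)&\text{in type }B_n,\\
2^{1-\fl{n/2}}P_W\,\omega(\La)&\text{in type }D_n.
\end{cases}
\]
A symbol of defect $1$, respectively $0$, labels a simple module $U$,
and then $\Deg(\La)=D^U$ by Theorem~\ref{th:generic}. In this case we
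put $\Fake(\La)=d^U$. For all other symbols we put $\Fake(\La)=0$.

A \emph{family} $\FF$ is the set of all members of $\mathcal U$ with a
given multiset of entries. Let $m_1<\dots<m_N$ be the entries which
occur once, and let $d=\fl{N/2}$. A member $(I,J)$ of $\FF$ is
determined by $X=\{i\mid m_i\in J\}$. Its defect is $N-2|X|$, so the
congruence on the defect says that $|X|\equiv d\bmod2$. The symbol
labels a module exactly when $|X|=d$. Let
\[
X_0=\{2,4,\dots,2d\},\qquad
X^\sharp=(X\cup X_0)\setminus(X\cap X_0),\qquad
(\La,\La')=|X^\sharp\cap X'^\sharp| .
\]
The map $\La\mapsto X^\sharp$ identifies $\FF$ with the space of even
subsets of $\{1,\dots,N\}$, taken modulo complementation in type $D$.
Thus $|\FF|=4^d$ in type $B$ and $|\FF|=4^{d-1}$ in type $D$. The
pairing is nondegenerate modulo $2$, so the matrix
$|\FF|^{-1/2}\big((-1)^{(\La,\La')}\big)$ is an involution. It is the
Fourier matrix of \cite[Chapter~4]{Lu2}.

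\begin{lemma}\label{lem:Vandermonde}
Let $y_1,\dots,y_N$ be variables. For $X\subseteq\{1,\dots,N\}$ with
complement $X^c$, put
\[
\alpha(X)=\Delta(y_X)\Delta(y_{X^c})\prod_{i\in X,\ j\in X^c}(y_i+y_j),
\qquad
\beta(X)=\Delta(y_X^2)\Delta(y_{X^c}^2)\prod_{i\in X}y_i .
\]
Then
\[
\alpha(X)=\sum_{|X'|=d}(-1)^{|X^\sharp\cap X'^\sharp|}\beta(X').
\]
\end{lemma}

\begin{proof}
Let $z_i=-y_i$ for $i\in X$ and $z_i=y_i$ otherwise. The Vandermonde
determinant $\det(z_i^{j-1})$ equals $(-1)^{|X\cap X_0|}\alpha(X)$. Its
Laplace expansion along the columns $j\in X_0$, which carry the odd
powers, is
\[
\sum_{|X'|=d}(-1)^{|X'\setminus X_0|+|X\cap X'|}\beta(X').
\]
Since $|X'|=|X_0|$, we have
$|X\cap X_0|+|X'\setminus X_0|+|X\cap X'|\equiv|X^\sharp\cap X'^\sharp|$
modulo $2$.
\end{proof}

\begin{theorem}\label{th:Fourier}
Let $W$ be of type $B_n$ or $D_n$. For every family $\FF$ and every
$\La\in\FF$,
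\[
\Deg(\La)=|\FF|^{-1/2}\sum_{\La'\in\FF}(-1)^{(\La,\La')}\Fake(\La').
\]
For the modules $U$ of type $D_n$ belonging to a partition $\la=\la'$,
we have $D^U=d^U$.
\end{theorem}

\begin{proof}
Fix a multiset of entries, and put $y_i=Y_{m_i}$. The factor
$\Theta(\La)$ depends only on this multiset. The repeated entries
contribute equally to \eqref{eq:omega} and \eqref{eq:eta}, as follows.
A repeated entry $m$ gives $Y_m$ on its own; in \eqref{eq:omega} this
arises as $\frac12(Y_m+Y_m)$. Together with $m_i$ it gives
$\pm(Y_m^2-y_i^2)$, with the sign of $m-m_i$. Together with another
repeated entry $m'$ it gives $(Y_m^2-Y_{m'}^2)^2$. Hence there is a
factor $\Xi$, depending only on the multiset, such that
\begin{equation}\label{eq:common}
\omega(\La)=2^{-d}\,\Xi\,\alpha(X),\qquad \eta(\La)=\Xi\,\beta(X).
\end{equation}

In type $B_n$, Lemma~\ref{lem:fake} gives
$\Fake(\La')=2^{-\fl{n/2}}P_W\,\Xi\,\beta(X')$ when $|X'|=d$. The
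formula is then Lemma~\ref{lem:Vandermonde}.

In type $D_n$, the coefficient of $\theta_\la=\theta_{\la'}$ in
$\gimel^{\rm f}$ is $u_\la+u_{\la'}$ when $\la\ne\la'$. So for $|X'|=d$
we have
\[
\Fake(\La')=2^{-\fl{n/2}}P_W\,\Xi\,\big(\beta(X')+\beta(X'^c)\big).
\]
The terms $X'$ and $X'^c$ in Lemma~\ref{lem:Vandermonde} have the same
sign, because $|X^\sharp|$ is even. Combining them gives the formula,
with the factor $2^{1-d}=|\FF|^{-1/2}$.

If $\la=\la'$, then $I=J$ and $N=0$. Now \eqref{eq:common} says that
$w_\la=u_\la$. By \S\ref{ss:D}, this gives $D^U=d^U$ for every module
belonging to $\la$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:equal}
All the degrees $\Deg(\La)$ and $D^U$ lie in $\Z[\frac12][v]$, and
$D^U(1)=\dim U$. A module $U$ labeled by a member of a family $\FF$
satisfies $D^U=d^U$ if and only if $|\FF|=1$. The equality holds for all
$U$ if and only if $n\le3$ in type $B_n$, or $n\le7$ in type $D_n$.
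\end{corollary}

\begin{proof}
Polynomiality follows from Theorem~\ref{th:Fourier}. At $v=1$ the
function $\gimel^{\rm f}$ is the coefficient of the identity in
$\C W^-$, and it satisfies the defining conditions of $\gimel$. The
uniqueness proof in Theorem~\ref{th:trace} is valid at $v=1$, so
$D^U(1)=d^U(1)=\dim U$.

The degrees of $y_1,\dots,y_N$ in $v$ increase strictly. Hence every
$\alpha(X)$ has the same leading term as $\prod_jy_j^{j-1}$. For
$|X'|=d$, the leading term of $\beta(X')$ is the same if $X'=X_0$, and
has smaller degree otherwise. So the leading term of $\Deg(\La)$ is
$|\FF|^{-1/2}$ times that of the fake degree indexed by $X_0$, and all
other fake degrees in $\FF$ have smaller degree. This proves the second
claim.

Finally, $|\FF|>1$ means that $N\ge3$ in type $B$ and $N\ge4$ in type
$D$. Such families exist exactly when
$n+\frac12\ge\frac12+\frac32+\frac52$, respectively
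$n\ge\frac12+\frac32+\frac52+\frac72$.
\end{proof}

The proof also shows that every family has a distinguished member,
indexed by $X_0$. It is the spin analogue of a special character.

Call the symbols $\La_k=\La(\emptyset,k)$ \emph{cuspidal}. The rank of
$\La_k$ is $n_k=\fl{k^2/2}$. Let $W_n$ denote the Weyl group of rank $n$
in the series under consideration.

\begin{corollary}\label{cor:HC}
Let $|k|>1$, with $k\equiv1\bmod4$ in type $B$ and $k\equiv0\bmod4$ in
type $D$. Let $\la\vdash m$ and $n=n_k+m$. Let $c^\la_k$ be the Schur
element of the $\HH_m(k)$-module $U^\la$ with respect to $\gimel$. Then
\[
\Deg(\La(\la,k))=\Deg(\La_k)\cdot\frac{P_{W_n}}{P_{W_{n_k}}}\cdot
\frac1{c^\la_k}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:trace} and \eqref{eq:theta}, we have
$1/c_k^\la=2^{-\fl{m/2}}\omega(\La(\la,k))/\omega(\La_k)$. Since $n_k$
is even, $\fl{n/2}=n_k/2+\fl{m/2}$.
\end{proof}

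This has the form of the degree formula for a Harish-Chandra series of
a finite classical group \cite{Lu1}, with $\HH_m(k)$ in the place of
the endomorphism algebra of the induced cuspidal representation.

\begin{example}
The first family with more than one member occurs for $B_4$ and has the
entries $\frac12,\frac32,\frac52$. Let $\Phi_j$ be the $j$th cyclotomic
polynomial in $v$. After removing the common factor
$\frac14v^2\Phi_2^4\Phi_6$, the degrees are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
J&\la&\Fake&\Deg\\ \hline
\{\frac32\}&(2,1,1)&\Phi_3\Phi_6^2&\frac12\Phi_3\Phi_8\\
\{\frac12\}&(2,2)&v\Phi_8&\frac12\Phi_4^2\Phi_6\\
\{\frac52\}&(1^4)&v\Phi_{10}&\frac12\Phi_6\Phi_8\\
\{\frac12,\frac32,\frac52\}&\text{cuspidal}&0&\frac12\Phi_1^4\Phi_3
\end{array}
\]
For instance, $\Phi_3\Phi_6^2+v\Phi_8+v\Phi_{10}=\Phi_3\Phi_8$ and
$\Phi_3\Phi_6^2-v\Phi_8-v\Phi_{10}=\Phi_1^4\Phi_3$.
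\end{example}

\begin{remark}
Theorem~\ref{th:Fourier} resembles the relation between formal degrees
of $p$-adic groups and elliptic fake degrees proposed by Ciubotaru and
Opdam \cite{CO}. We do not know of a group whose representations have
the degrees $\Deg(\La)$.
\end{remark}

\section{Hecke-Clifford algebras beyond type $A$}\label{sec:nogo}

In type $A$, Olshanski's algebra deforms $\Cl(\C^n)\rtimes S_n$ and is
free over the Iwahori-Hecke algebra. In this last section we show that
no other type allows this.

Let $W$ be an irreducible finite Coxeter group. Let $V$ be the sum of
its reflection representation and any number of trivial
representations, and let $\Cl(V)$ be the Clifford algebra of $V$. Let
$H$ be the Iwahori-Hecke algebra over
$\mathcal O=\C[v^{1/2},v^{-1/2}]$, with $(T_s-v)(T_s+1)=0$ for all $s$.
We identify its generic characters with the characters of $W$ by
setting $v^{1/2}=1$.

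We use the following known fact for a standard parabolic subgroup $W_J$
of dihedral type or of type $D_4$, with reflection representation $V_J$
and Coxeter number $h$. At $v=e^{2\pi i/h}$, the exterior powers
$\bigwedge^iV_J$ form one block of $H_J$, whose Brauer tree is a line
with the vertices in their natural order. Every other irreducible
character has defect zero. See \cite{BGK}; in the dihedral case this can
be read off from the representations in \cite[\S8.3]{GP}. In
particular, every projective character is orthogonal to
\[
\varepsilon(w)=\sum_i(-1)^i\operatorname{tr}
\big(w,\textstyle\bigwedge^iV_J\big)=\det(1-w|V_J).
\]

\begin{theorem}\label{th:nogo}
Suppose that $H$ is contained in an $\mathcal O$-algebra $H^c$ which is
finitely generated and projective as a left $H$-module, and that this
inclusion specializes at $v^{1/2}=1$ to
$\C W\subset\Cl(V)\rtimes W$. Then $W$ is of type $A$.
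\end{theorem}

\begin{proof}
Otherwise $W$ has a standard parabolic subgroup $W_J$ which is of type
$I_2(m)$ with $m\ge4$, or of type $D_4$. In the first case, let $\pi$ be
the character with value $2\cos2\vartheta$ on the rotation by
$\vartheta$ and value $0$ on reflections. In the second case, let $\pi$
be the irreducible character of degree $2$, pulled back along
$W_J\to S_4\to S_3$. In both cases $\pi$ is stable under diagram
automorphisms, and no constituent of $\pi$ is an exterior power of
$V_J$.

Complete $\mathcal O$ at $v^{1/2}=e^{\pi i/h}$. Over the completion,
$\pi$ is the character of a projective $H_J$-module $P$. As $H^c$ is
projective over $H_J$, so is $H^c\otimes_{H_J}P$. The generic
decomposition of the $H_J$-bimodule $H^c$ is determined by its
specialization at $v^{1/2}=1$. Hence $H^c\otimes_{H_J}P$ has the
character
\[
w\longmapsto\det(1+w|V)\,(\operatorname{Ind}_{W_J}^W\pi)(w)
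\qquad(w\in W_J),
\]
and this must be orthogonal to $\varepsilon$.

If $\varepsilon(w)\ne0$, then $W_J$ is the smallest parabolic subgroup
containing $w$. So an element which conjugates $w$ into $W_J$
normalizes $W_J$. The normalizer acts on $W_J$ by inner and diagram
automorphisms. Therefore
$(\operatorname{Ind}\pi)(w)=[N_W(W_J):W_J]\,\pi(w)$. Also
$\det(1+w|V)$ is a fixed positive multiple of $\det(1+w|V_J)$. We
conclude that
\[
\sum_{w\in W_J}\det(1-w^2|V_J)\,\pi(w)=0 .
\]
In the dihedral case this sum is
$\sum_\vartheta(2-2\cos2\vartheta)\,2\cos2\vartheta
=-4\sum_\vartheta\cos^22\vartheta$, which is negative. In type $D_4$,
only the products of two negative $2$-cycles contribute. They map to
the identity of $S_3$, so each contributes $16\cdot2$ and the sum is
positive. Either case is a contradiction.
\end{proof}

\begin{thebibliography}{BGK}

\bibitem[BW]{BW} C.~Baltera and W.~Wang, \emph{Coinvariant algebras and
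fake degrees for spin Weyl groups of classical type}, Math. Proc.
Cambridge Philos. Soc. \textbf{156} (2014), 43--79.

\bibitem[BGK]{BGK} F.~Bleher, M.~Geck and W.~Kimmerle,
\emph{Automorphisms of generic Iwahori-Hecke algebras and integral group
rings of finite Coxeter groups}, J. Algebra \textbf{197} (1997),
615--655.

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, \emph{Hecke-Clifford
superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching
rules for $\widehat S_n$}, Represent. Theory \textbf{5} (2001), 317--403.

\bibitem[CO]{CO} D.~Ciubotaru and E.~Opdam, \emph{Formal degrees of
unipotent discrete series representations and the exotic Fourier
transform}, Proc. London Math. Soc. \textbf{110} (2015), 615--646.

\bibitem[ER]{ER} P.~Etingof and E.~Rains, \emph{New deformations of group
algebras of Coxeter groups, II}, Geom. Funct. Anal. \textbf{17} (2008),
1851--1871.

\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite
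Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press,
2000.

\bibitem[JN]{JN} A.~Jones and M.~Nazarov, \emph{Affine Sergeev algebra
and $q$-analogues of the Young symmetrizers for projective
representations of the symmetric group}, Proc. London Math. Soc.
\textbf{78} (1999), 481--512.

\bibitem[Ke]{Ke} S.~Kerov, \emph{Transition probabilities for continual
Young diagrams and the Markov moment problem}, Funct. Anal. Appl.
\textbf{27} (1993), 104--117.

\bibitem[LS]{LS} S.~Li and L.~Shi, \emph{On (super)symmetrizing forms and
Schur elements of cyclotomic Hecke-Clifford algebras}, preprint, 2025.

\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{Irreducible representations of
finite classical groups}, Invent. Math. \textbf{43} (1977), 125--175.

\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Characters of reductive groups over
a finite field}, Ann. of Math. Studies \textbf{107}, Princeton
University Press, 1984.

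\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Mal]{Mal} G.~Malle, \emph{Unipotente Grade imprimitiver
komplexer Spiegelungsgruppen}, J. Algebra \textbf{177} (1995), 768--826.

\bibitem[Ol]{Ol} G.~Olshanski, \emph{Quantized universal enveloping
superalgebra of type $Q$ and a super-extension of the Hecke algebra},
Lett. Math. Phys. \textbf{24} (1992), 93--102.

\bibitem[Sh]{Sh} L.~Shi, \emph{On the semisimplicity and Schur elements
of (super)symmetric superalgebras}, arXiv:2605.04745.

\bibitem[SW]{SW} L.~Shi and J.~Wan, \emph{On representation theory of
cyclotomic Hecke-Clifford algebras}, preprint, 2025.

\bibitem[WW]{WW} J.~Wan and W.~Wang, \emph{Frobenius character formula
and spin generic degrees for Hecke-Clifford algebra}, Proc. London Math.
Soc. \textbf{106} (2013), 287--317.

\bibitem[W]{W} W.~Wang, \emph{Spin Hecke algebras of finite and affine
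types}, Adv. Math. \textbf{212} (2007), 723--748.

\end{thebibliography}

\end{document}
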